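\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bg}{\bar g}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[A short proof for static vacuum extensions]{A short proof of the existence of static vacuum extensions near Euclidean Bartnik boundary data}
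\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of An and Huang that Bartnik boundary data close to those of a Euclidean domain have a locally unique asymptotically flat, static vacuum extension. The proof applies to every smooth bounded domain with connected boundary. The kernel of the linearized problem is found by Plancherel's theorem, the index is read off from a Hermitian symbol, and a term of finite rank turns the gauged equations into a local diffeomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge 3$. A Riemannian metric $g$ and a positive function $u$ on an $n$-dimensional manifold form a \emph{static vacuum pair} when
\[
S(g,u):=-u\Ric_g+\nabla^2_g u=0\quad\mbox{and}\quad \Delta_g u=0,
\]
that is, when the spacetime metric $-u^2dt^2+g$ is Ricci flat. If the manifold has a boundary, its induced metric $g^\intercal$ and mean curvature $H_g$ are called the \emph{Bartnik boundary data} of $g$. Bartnik's work on quasi-local mass led him to expect that these data can be prescribed \cite[Conjecture~7]{Bartnik02}.

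\begin{Conjecture}[Bartnik]
The boundary data of a compact Riemannian manifold with nonnegative scalar curvature and positive boundary mean curvature are attained by an asymptotically flat, static vacuum pair, which is unique up to diffeomorphisms.
\end{Conjecture}

The conjecture fails in this generality \cite{Anderson23}, but its local version holds near many solutions. Data near the round sphere were treated by P.~Miao \cite{Miao03} under a symmetry assumption, and by M.~Anderson \cite{Anderson15} using his work with M.~Khuri \cite{AK13}; see also D.~Wiygul \cite{Wiygul}. Z.~An and L.-H.~Huang proved existence and local uniqueness near any Euclidean hypersurface that is \emph{static regular} \cite[Theorem~3]{AH22}. They verified this condition for convex surfaces, for an open dense set of leaves of a generalized foliation, and for star-shaped hypersurfaces \cite[Theorems~6, 7 and Corollary~8]{AH22}, and later extended their method to other families and backgrounds \cite{AH22b,AH24}. Recently they removed all restrictions on the shape of the hypersurface, as an application of a theory of strict stability for the ADM mass \cite{AH26}.

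In this paper, we give a short and self-contained proof of the Euclidean theorem in its unrestricted form. Let $\bg$ be the Euclidean metric, and let $\Omega\subset\R^n$ be the bounded open region enclosed by a smooth, closed, connected, embedded hypersurface $\Sigma$. Both $\Omega$ and $M:=\R^n\setminus\Omega$ are then connected. We fix $\alpha\in(0,1)$ and $q\in(\frac{n-2}{2},n-2)$, and write $D\Ric$, $DH$, $DA$ for the linearizations at $\bg$ of the Ricci tensor and of the mean curvature and second fundamental form of $\Sigma$. The weighted H\"older spaces are recalled in Section~\ref{se:notation}.

\begin{Definition}[\cite{AH22}]
The hypersurface $\Sigma$ is \emph{static regular} if $DA(h)=0$ whenever a symmetric $2$-tensor $h$ and a function $v$, both in $\cC^{2,\alpha}_{-q}(M)$, solve
\begin{equation}\label{eq:linear}
D\Ric(h)=\nabla^2v,\quad \Delta v=0\quad\mbox{in }M,\qquad h^\intercal=0,\quad DH(h)=0\quad\mbox{on }\Sigma.
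\end{equation}
\end{Definition}

The main theorem is \cite[Theorem~3]{AH22} with the hypothesis of static regularity deleted.

\begin{Theorem}\label{th:main}
There are constants $\epsilon_0,C>0$ and a neighborhood $\cU$ of $(\bg,1)$ in $(\bg,1)+\cC^{2,\alpha}_{-q}(M)$ with the following property. If
\[
\epsilon:=\|(\tau,\phi)-(\bg^\intercal,H_{\bg})\|_{\cC^{2,\alpha}(\Sigma)\times\cC^{1,\alpha}(\Sigma)}<\epsilon_0,
\]
then $\cU$ contains exactly one static vacuum pair $(g,u)$ that has $(g^\intercal,H_g)=(\tau,\phi)$ and satisfies the static-harmonic and orthogonal gauges. This pair depends smoothly on $(\tau,\phi)$, and $\|(g,u)-(\bg,1)\|_{\cC^{2,\alpha}_{-q}(M)}\le C\epsilon$.
\end{Theorem}

The gauges are those of \cite{AH22}. Put $\beta h=-\Div_{\bg}h+\frac12d\tr_{\bg}h$ and $\rho=(1+|x|^2)^{-1}$. Let $\cX_0$ be the space of vector fields $X$ such that $\Delta X=0$ in $M$, $X=0$ on $\Sigma$, and $X-K\in\cC^{3,\alpha}_{2-n}(M)$ for some Killing field $K$ of $\bg$. The \emph{static-harmonic gauge} and the \emph{orthogonal gauge} are, respectively,
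\[
\beta g+du=0\quad\mbox{in }M,\qquad\qquad \int_M\rho\,(g-\bg)\cdot L_X\bg\,dx=0\quad\mbox{for all }X\in\cX_0.
\]
Uniqueness in these gauges has the expected geometric meaning.

\begin{Corollary}\label{co:unique}
Every static vacuum pair close enough to $(\bg,1)$ in $\cC^{2,\alpha}_{-q}(M)$ is a pull-back of the pair that Theorem~\ref{th:main} assigns to its boundary data. The diffeomorphism fixes $\Sigma$ pointwise and differs from a rigid motion by an element of $\cC^{3,\alpha}_{1-q}(M)$.
\end{Corollary}

No hypothesis on $\Sigma$ is needed because of the next theorem, which contains \cite[Theorems~6, 7 and Corollary~8]{AH22}.

\begin{Theorem}\label{th:regular}
If $(h,v)\in\cC^{2,\alpha}_{-q}(M)$ solves \eqref{eq:linear}, then $v=0$ and $h=L_X\bg$, where $X\in\cC^{3,\alpha}_{\mathrm{loc}}(M)$ vanishes on $\Sigma$ and $X-K=o(|x|)$ for some Killing field $K$. In particular, $\Sigma$ is static regular.
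\end{Theorem}

These statements are due to An and Huang \cite{AH22,AH26}; our contribution is the proof. We compare its three steps with the earlier arguments.

The first step is Theorem~\ref{th:regular}. The positivity behind it is that of the second variation of the mass at $\R^n$, found by D.~Brill and S.~Deser \cite{BD68} and by Y.~Choquet-Bruhat and J.~Marsden \cite{CBM76}. That this positivity eliminates the kernel on every exterior region was shown in \cite{AH26}, which is the work closest to ours. There one proves that the Hessian of the Regge--Teitelboim functional is coercive modulo diffeomorphisms, and that this property passes to exterior regions. We need no functional, gauge projection or coercivity estimate. We pair the equation with $h$, extend $h$ by zero as in \cite[Theorem~2.8]{AH22}, and find that the Fourier transform turns the integrand into a square.

The second step is that the gauged linear operator has index zero. This fact goes back to \cite{AK13}, and is proved in \cite[Lemma~4.6]{AH22} by checking the Lopatinski--Shapiro condition along a homotopy of boundary value problems. We observe that in suitable variables the boundary symbol is an invertible Hermitian matrix, so no homotopy is needed.

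The third step is the passage to the nonlinear problem, whose gauged linearization always has a cokernel. In \cite[Section~4]{AH22}, and similarly in \cite{AH24}, one computes the cokernel, constructs a complement of the range, and enlarges the system by an unknown vector field with its own equation. Separate arguments then remove that field and the gauge term. We keep the original unknowns and spaces, and build the orthogonal gauge into the equation as a term of finite rank, in the spirit of D.~DeTurck \cite{DeTurck}. The linearization becomes injective, hence invertible, and one test vector field shows that both gauge terms vanish. The integral identity used here and the form of the added term come from \cite[Proposition~3.2 and Section~4]{AH22}; we derive the identity directly, without the ADM mass.

Beyond textbook facts, we quote only the standard elliptic theory in Lemmas~\ref{le:laplace} and~\ref{le:psido}. Our argument uses the flat background, and does not give the results of \cite{AH24,AH26} on other backgrounds or on mass minimizers.

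Section~\ref{se:prelim} contains notation and the quoted results. Theorem~\ref{th:regular} is proved in Section~\ref{se:energy}, and Theorem~\ref{th:main} and Corollary~\ref{co:unique} in Section~\ref{se:existence}.

\section{Preliminaries}\label{se:prelim}

\subsection{Notation and linearized operators}\label{se:notation}

The space $\cC^{k,\alpha}_\delta=\cC^{k,\alpha}_\delta(M)$ consists of the tensors whose Cartesian components $f$ have finite norm
\[
\sum_{j\le k}\sup_{x\in M}(1+|x|)^{j-\delta}|\nabla^jf(x)|+\sup_{\substack{x,y\in M\\ 0<|x-y|\le(1+|x|)/2}}(1+|x|)^{k+\alpha-\delta}\frac{|\nabla^kf(x)-\nabla^kf(y)|}{|x-y|^\alpha}.
\]
Dropping the last term defines $\cC^k_\delta$. Let $\cM$ be an open ball about $(\bg,1)$ in $(\bg,1)+\cC^{2,\alpha}_{-q}$ on which $g>\frac12\bg$ and $u>\frac12$. Operators, inner products and integrals are Euclidean unless a metric is indicated, and $\bg$ identifies vectors with one-forms. Whenever we integrate by parts over $M$, the integrands are $O(|x|^{-2q-2})$ and the boundary integral over $\{|x|=r\}$ is $O(r^{n-2-2q})$. Since $2q>n-2$, the integrals converge and there is no contribution from infinity.

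For a vector field $X$ put $\cD X=\frac12L_X\bg$ and $\beta^*X=\cD X-\frac12(\Div X)\bg$. Then
\begin{equation}\label{eq:ricci}
D\Ric(h)=-\tfrac12\Delta h-\cD\beta h,\qquad \beta(L_X\bg)=-\Delta X,\qquad \Div(2\beta^*X)=\Delta X.
\end{equation}
The linearization of $S$ at $(\bg,1)$ is therefore
\begin{equation}\label{eq:DS}
DS(h,v)=-D\Ric(h)+\nabla^2v=\tfrac12\Delta h+\cD(\beta h+dv).
\end{equation}
Let $\nu$ be the unit normal of $\Sigma$ pointing into $M$, and let $\omega=h(\nu,\cdot)^\intercal$. The unit normal $\nu_g$ of the hypersurfaces parallel to $\Sigma$ has linearization $-\omega-\frac12h(\nu,\nu)\nu$. Hence $H_g=\Div_g\nu_g$ has linearization
\begin{equation}\label{eq:DH}
DH(h)=\tfrac12\tr(\nabla_\nu h)^\intercal-\Div_\Sigma\omega-\tfrac12h(\nu,\nu)H_{\bg}.
\end{equation}
If a $\cC^3$ vector field $X$ vanishes on $\Sigma$, its local flow fixes $\Sigma$ pointwise, and so
\begin{equation}\label{eq:trivial}
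D\Ric(L_X\bg)=0,\qquad (L_X\bg)^\intercal=0,\qquad DA(L_X\bg)=0,\qquad DH(L_X\bg)=0.
\end{equation}

\subsection{Standard elliptic theory}

\begin{lemma}\label{le:laplace}
Let $k\ge2$.
\begin{enumerate}
\item The map $f\mapsto(\Delta f,f|_\Sigma)$ is an isomorphism $\cC^{k,\alpha}_{-q}\to\cC^{k-2,\alpha}_{-q-2}\times\cC^{k,\alpha}(\Sigma)$.
\item The Laplacian maps $\{f\in\cC^{k,\alpha}_{1-q}:f|_\Sigma=0\}$ onto $\cC^{k-2,\alpha}_{-q-1}$.
\item If $f$ is harmonic in $M$ and $f=o(|x|)$, there is a constant $c$ with $\nabla^j(f-c)=O(|x|^{2-n-j})$ for all $j\ge0$.
\end{enumerate}
\end{lemma}

These facts are classical; see \cite{Bartnik86,LM85} for the weighted theory. In (1) and (2), a solution is obtained by taking a Newtonian potential, correcting its boundary values by a decaying harmonic function, and applying scaled Schauder estimates. For (2) with $n=3$, where $1-q\in(0,\frac12)$, one uses the kernel $|x-y|^{-1}-|y|^{-1}$. Injectivity in (1) is the maximum principle, and (3) is the expansion in spherical harmonics.

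\begin{lemma}[{\cite[Chapter~7, \S\S10--11, and Chapter~13, \S8]{Taylor}}]\label{le:psido}
\leavevmode
\begin{enumerate}
\item The Dirichlet-to-Neumann map $f|_\Sigma\mapsto-\nu(f)$ of decaying harmonic functions on $M$ is a classical pseudodifferential operator of order one with principal symbol $|\xi|$.
\item Let $P$ be a classical pseudodifferential operator of order one on a Euclidean vector bundle over $\Sigma$. If its principal symbol is Hermitian and invertible for $\xi\ne0$, then $P:\cC^{2,\alpha}(\Sigma)\to\cC^{1,\alpha}(\Sigma)$ is Fredholm of index zero.
\end{enumerate}
\end{lemma}

Part (1) is usually stated for bounded regions. Truncating $M$ by a large sphere with zero Dirichlet data changes the map only by a smoothing operator. Part (2) is the Fredholm property of elliptic operators, together with the fact that $P-P^*$ has order zero, so that $\operatorname{ind}P=\operatorname{ind}P^*=-\operatorname{ind}P$.

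\subsection{Vector fields asymptotic to Killing fields}

For $k=2,3$, let $\cX^k$ be the space of vector fields $W=K+Y$ that vanish on $\Sigma$, where $K$ is Killing and $Y\in\cC^{k,\alpha}_{1-q}$. Fix a norm on the Killing fields. The infimum of $\|K\|+\|Y\|_{\cC^{k,\alpha}_{1-q}}$ over all such decompositions makes $\cX^k$ a Banach space.

\begin{lemma}\label{le:X}
The space $\cX_0$ is finite dimensional, and $\cD$ and $\beta^*$ are injective on it. If a bounded linear map $\ell:\cX^k\to F$ restricts to an isomorphism $\cX_0\to F$, then
\[
(\Delta,\ell):\cX^k\to\cC^{k-2,\alpha}_{-q-1}\times F
\]
is an isomorphism.
\end{lemma}

\begin{proof}
By the maximum principle, an element $X\in\cX_0$ is determined by its Killing field $K$, so $\dim\cX_0<\infty$. Since $\tr\beta^*X=(1-\frac n2)\Div X$, the equation $\beta^*X=0$ implies $\cD X=0$. In that case $X$ is a Killing field vanishing on a hypersurface, so $X=0$. The last claim holds because $\Delta:\cX^k\to\cC^{k-2,\alpha}_{-q-1}$ is onto by Lemma~\ref{le:laplace}(2), and has kernel $\cX_0$ by Lemma~\ref{le:laplace}(3) and boundary regularity.
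\end{proof}

Note that $\cC^0_{-q}\subset L^2(M,\rho\,dx)$. For a symmetric tensor $h\in\cC^0_{-q}$, define $\Pi h\in\cX_0$ by requiring $L_{\Pi h}\bg$ to be the $L^2(M,\rho\,dx)$-orthogonal projection of $h$ onto $\{L_X\bg:X\in\cX_0\}$. Then $\Pi(L_X\bg)=X$ for $X\in\cX_0$, and the orthogonal gauge reads $\Pi(g-\bg)=0$.

\section{Energy identity for static vacuum deformations}\label{se:energy}

We first treat solutions of \eqref{eq:linear} for which all components of $h$ vanish on $\Sigma$.

\begin{lemma}\label{le:energy}
Let $(h,v)\in\cC^{2,\alpha}_{-q}$ solve \eqref{eq:linear}, and suppose that $h=0$ on $\Sigma$. Then
\begin{gather}
\int_M(d\tr h-\Div h)\cdot df\,dx=0\quad\mbox{for all }f\in\cC^1_{-q},\label{eq:scalar}\\
\int_M\big(|\nabla h|^2-2|\Div h|^2+|d\tr h|^2\big)\,dx=0.\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
Let $\gamma=d\tr h-\Div h$. By \eqref{eq:ricci}, $\Div\gamma=-\tr D\Ric(h)=-\Delta v=0$. The tangential derivatives of $h$ vanish on $\Sigma$, so \eqref{eq:DH} gives $\gamma(\nu)=\tr(\nabla_\nu h)^\intercal=2DH(h)=0$. The divergence theorem now gives \eqref{eq:scalar}.

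Next pair both sides of $D\Ric(h)=\nabla^2v$ with $h$ and integrate by parts. There are no boundary terms because $h=0$ on $\Sigma$. Using \eqref{eq:scalar} with $f=\tr h$ and with $f=v$, we get
\begin{align*}
2\int_Mh\cdot D\Ric(h)\,dx&=\int_M\big(|\nabla h|^2-2|\Div h|^2+\Div h\cdot d\tr h\big)\,dx\\
&=\int_M\big(|\nabla h|^2-2|\Div h|^2+|d\tr h|^2\big)\,dx,\\
\int_Mh\cdot\nabla^2v\,dx&=-\int_M\Div h\cdot dv\,dx=-\int_Md\tr h\cdot dv\,dx=\int_M(\tr h)\Delta v\,dx=0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regular}]
Since $h^\intercal=0$, along $\Sigma$ we can write $h=\nu\otimes\eta+\eta\otimes\nu$ with $\eta\in\cC^{2,\alpha}(\Sigma;\R^n)$. Choose a compactly supported $Y\in\cC^{3,\alpha}(M)$ with $Y=0$ and $\nabla_\nu Y=\eta$ on $\Sigma$. (In Fermi coordinates $(y,t)$, take $t\int\eta(y-tz)\varphi(z)\,dz$ for a mollifier $\varphi$, and patch with a partition of unity.) Then $h-L_Y\bg$ vanishes on $\Sigma$, so by \eqref{eq:trivial} we may assume that $h=0$ on $\Sigma$.

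Extend $h$ by zero to $\Omega$. The extension is Lipschitz with $\nabla h\in L^2(\R^n)$, and \eqref{eq:scalar} says that $d\tr h-\Div h$ is weakly divergence free on all of $\R^n$. Away from the origin the Fourier transform $\hat h$ is a function, and the Fourier transform of $\partial_jh$ is the $L^2$ function $\ii\xi_j\hat h$. For $\xi\ne0$, take components in an orthonormal basis whose first vector is $\xi/|\xi|$. The divergence condition becomes $\tr\hat h=\hat h_{11}$ almost everywhere. By Plancherel's theorem, \eqref{eq:energy} becomes
\[
0=\int_{\R^n}|\xi|^2\Big(\sum_{j,k}|\hat h_{jk}|^2-2\sum_k|\hat h_{1k}|^2+|\hat h_{11}|^2\Big)\,d\xi=\int_{\R^n}|\xi|^2\sum_{j,k\ge2}|\hat h_{jk}|^2\,d\xi.
\]
Thus, for almost every $\xi$, we have $\hat h(\xi)=\xi\otimes\zeta+\zeta\otimes\xi$ for some $\zeta=\zeta(\xi)\in\mathbb C^n$.

This is Saint-Venant's compatibility condition, and we integrate it in the classical way. Return to Cartesian components. The one-form
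\[
\theta_{jk}=\sum_l(\partial_jh_{kl}-\partial_kh_{jl})\,dx^l\in L^2(\R^n)\cap L^\infty(\R^n)
\]
has Fourier transform $\ii(\xi_j\zeta_k-\xi_k\zeta_j)\xi$, which is parallel to $\xi$, so it is closed. By the Poincar\'e lemma, $\theta_{jk}=db_{jk}$ for Lipschitz functions $b_{jk}=-b_{kj}$. As $\Omega$ is connected, we can take $b_{jk}=0$ in $\Omega$. The expression
\begin{equation}\label{eq:hessian}
\partial_l(h_{jk}+b_{jk})=\partial_lh_{jk}+\partial_jh_{kl}-\partial_kh_{jl}
\end{equation}
is symmetric in $j$ and $l$. Hence $h_{jk}+b_{jk}=2\partial_jX_k$ for a $\cC^1$ vector field $X$ on $\R^n$, which we can again take to vanish in $\Omega$. Symmetrizing gives $h=L_X\bg$.

By \eqref{eq:hessian}, $\nabla^2X\in\cC^{1,\alpha}_{-q-1}(M)$. So $X\in\cC^{3,\alpha}_{\mathrm{loc}}(M)$, and integration along rays and large circles shows that $\nabla X$ has a limit at infinity. The limit is skew because $h\to0$, so $X-K=o(|x|)$ for a Killing field $K$. Finally, \eqref{eq:trivial} gives $DA(h)=0$ and $\nabla^2v=D\Ric(h)=0$. Since $v$ decays, $v=0$.
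\end{proof}

\section{Existence and local uniqueness}\label{se:existence}

For $(g,u)\in\cM$, the two gauge conditions say that $V=\beta g+du$ and $Z=\Pi(g-\bg)$ vanish. We put both quantities into the equation and define
\[
T(g,u)=\big(S(g,u)-\cD V-\rho\beta^*Z,\ \ \Delta_gu,\ \ V|_\Sigma,\ \ g^\intercal,\ \ H_g\big).
\]
This is a smooth map from $\cM$ to
\[
\mathcal Z=\cC^{0,\alpha}_{-q-2}\times\cC^{0,\alpha}_{-q-2}\times\cC^{1,\alpha}(\Sigma)\times\cC^{2,\alpha}(\Sigma)\times\cC^{1,\alpha}(\Sigma),
\]
where each factor consists of tensors of the corresponding type. By \eqref{eq:DS}, its linearization at $(\bg,1)$ is
\begin{equation}\label{eq:DT}
DT(h,v)=L(h,v)-(\rho\beta^*\Pi h,0,0,0,0),
\end{equation}
where
\[
L(h,v)=\big(\tfrac12\Delta h,\ \ \Delta v,\ \ (\beta h+dv)|_\Sigma,\ \ h^\intercal,\ \ DH(h)\big).
\]
We will show that $DT$ is invertible, and that $T(g,u)=(0,0,0,\tau,\phi)$ forces $V=0$ and $Z=0$.

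\subsection{Index of the gauged operator}

\begin{lemma}\label{le:index}
The operator $L:\cC^{2,\alpha}_{-q}\to\mathcal Z$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:laplace}(1), we may use as coordinates on the domain the quantities $(\frac12\Delta h,\Delta v,h^\intercal)$ together with the remaining boundary values
\[
\omega=h(\nu,\cdot)^\intercal,\qquad p=\tfrac12h(\nu,\nu)+v,\qquad w=\tfrac12h(\nu,\nu)-v.
\]
In these coordinates $L$ is block triangular, and one diagonal block is the identity. Write $V=\beta h+dv$. After an invertible recombination of its components, the other diagonal block is
\[
P:\cC^{2,\alpha}(\Sigma)\to\cC^{1,\alpha}(\Sigma),\qquad P(\omega,p,w)=\big(V^\intercal,\ DH(h),\ V(\nu)-DH(h)\big),
\]
acting on sections of $T^*\Sigma\oplus\R^2$. Here $(h,v)$ is the decaying harmonic pair with boundary values
\[
h=\nu\otimes\omega+\omega\otimes\nu+(p+w)\,\nu\otimes\nu,\qquad \tfrac12\tr h+v=p.
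\]
Apply Lemma~\ref{le:psido}(1) to the Cartesian components of $(h,v)$. It shows that $P$ is a classical pseudodifferential operator of order one, whose principal symbol is obtained by replacing $\nabla$ with $\ii\xi-|\xi|\nu$. This turns $V$ into
\[
-h(\ii\xi-|\xi|\nu,\cdot)+p\,(\ii\xi-|\xi|\nu)=|\xi|\omega+\ii p\,\xi+(|\xi|w-\ii\xi\cdot\omega)\,\nu,
\]
and, by \eqref{eq:DH}, it turns $DH(h)$ into $-\ii\xi\cdot\omega$. The principal symbol of $P$ is therefore
\[
\begin{pmatrix}|\xi|I&\ii\xi&0\\-\ii\xi^{t}&0&0\\0&0&|\xi|\end{pmatrix}.
\]
This matrix is Hermitian with determinant $-|\xi|^{n+1}$, so Lemma~\ref{le:psido}(2) applies.
\end{proof}

\subsection{Orthogonality and vanishing of the gauge terms}

For $(g,u)\in\cM$ and $W\in\cX^2$, define a symmetric tensor $B_{g,u}W$ by requiring that, for all symmetric tensors $k$,
\[
k\cdot B_{g,u}W\,dx=\big\langle k,\ L_Wg-u^{-1}\Div_g(uW)\,g\big\rangle_g\dvol_g.
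\]
In particular $B_{\bg,1}=2\beta^*$. The norm of $\cX^2$ controls $W$ in $\cC^{2,\alpha}_1$ and $L_W\bg$ in $\cC^{1,\alpha}_{-q}$. Since
\begin{equation}\label{eq:decay}
L_Wg=L_W\bg+L_W(g-\bg),\qquad \Div_g(uW)=W(u-1)+\tfrac12u\tr_gL_Wg,
\end{equation}
the operator $B_{g,u}:\cX^2\to\cC^{1,\alpha}_{-q}$ is bounded and depends continuously on $(g,u)$ in the operator norm.

\begin{lemma}[Cf. {\cite[Proposition~3.2]{AH22}}]\label{le:bianchi}
Let $W\in\cX^2$.
\begin{enumerate}
\item If $(g,u)\in\cM$ and $\Delta_gu=0$, then $\int_MS(g,u)\cdot B_{g,u}W\,dx=0$.
\item If $(h,v)\in\cC^{2,\alpha}_{-q}$ and $\Delta v=0$, then $\int_MDS(h,v)\cdot B_{\bg,1}W\,dx=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_g$ be the scalar curvature. We claim that every $(g,u)\in\cM$ satisfies
\begin{equation}\label{eq:bianchi}
\int_M\Big(\langle S(g,u),L_Wg\rangle_g+R_g\Div_g(uW)-2(\Delta_gu)\Div_gW\Big)\dvol_g=0.
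\end{equation}
Suppose first that $(g,u)$ is smooth and equals $(\bg,1)$ outside a compact set. The contracted Bianchi identity gives $\Div_gS(g,u)=-\frac12u\,dR_g+d\Delta_gu$. Pairing this with $W$, which vanishes on $\Sigma$, and integrating by parts gives \eqref{eq:bianchi}. By cutting off and mollifying $(g-\bg,u-1)$, a general pair is a $\cC^2_{\mathrm{loc}}(M)$-limit of such pairs, with a uniform bound in $\cC^2_{-q}$. By \eqref{eq:decay} the integrands are uniformly $O(|x|^{-2q-2})$, so the claim follows by dominated convergence.

If $\Delta_gu=0$, then $R_g=-u^{-1}\tr_gS(g,u)$, and \eqref{eq:bianchi} is (1). For (2), apply \eqref{eq:bianchi} to $(\bg+th,1+tv)$, divide by $t$, and let $t\to0$. When $\Delta v=0$, the linearization of $R_g$ is $-\tr DS(h,v)$, and (2) follows.
\end{proof}

\begin{lemma}\label{le:gauge}
There is a neighborhood $\cU\subset\cM$ of $(\bg,1)$ with the following property. Let $(g,u)\in\cU$, let $V\in\cC^{1,\alpha}_{-q-1}$ be a vector field vanishing on $\Sigma$, and let $Z\in\cX_0$. If
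\[
\int_M(\cD V+\rho\beta^*Z)\cdot B_{g,u}W\,dx=0\quad\mbox{for all }W\in\cX^2,
\]
then $V=0$ and $Z=0$.
\end{lemma}

\begin{proof}
Consider the bounded linear map
\[
\cX^2\to\cC^{0,\alpha}_{-q-1}\times\cX_0^*,\qquad W\mapsto\Big(\Div B_{g,u}W,\ \ X\mapsto\int_M\rho\,\beta^*X\cdot B_{g,u}W\,dx\Big).
\]
At $(\bg,1)$, its first component is $\Delta W$, and its second component restricts to the positive definite form $2\int_M\rho\,\beta^*X\cdot\beta^*W\,dx$ on $\cX_0$. By Lemma~\ref{le:X} the map is an isomorphism at $(\bg,1)$, and hence for all $(g,u)$ in a neighborhood $\cU$. We can therefore choose $W$ with
\[
\Div B_{g,u}W=-V,\qquad \int_M\rho\,\beta^*Z\cdot B_{g,u}W\,dx=\int_M\rho\,|\beta^*Z|^2\,dx.
\]
After an integration by parts, the hypothesis for this $W$ reads $\int_M(|V|^2+\rho|\beta^*Z|^2)\,dx=0$. Thus $V=0$, and $Z=0$ by Lemma~\ref{le:X}.
\end{proof}

\subsection{Solving the nonlinear problem}

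\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\Pi$ has finite rank, $DT$ is Fredholm of index zero by \eqref{eq:DT} and Lemma~\ref{le:index}. Suppose that $DT(h,v)=0$, and put $V=\beta h+dv$ and $Z=\Pi h$. Then
\[
DS(h,v)=\cD V+\rho\beta^*Z,\qquad\Delta v=0,\qquad V|_\Sigma=0.
\]
Lemma~\ref{le:bianchi}(2) and Lemma~\ref{le:gauge} at $(\bg,1)$ give $V=0$ and $Z=0$. So $(h,v)$ solves \eqref{eq:linear}, and we have $v=0$ and $h=L_X\bg$ with $X$ as in Theorem~\ref{th:regular}. Now $\Delta X=-V=0$, so $X\in\cX_0$ by Lemma~\ref{le:laplace}(3), and then $X=\Pi h=Z=0$. Thus $DT$ is injective, and hence an isomorphism.

By the inverse function theorem, we can shrink the neighborhood $\cU$ of Lemma~\ref{le:gauge} so that $T$ maps it diffeomorphically onto a ball in $\mathcal Z$ centered at $T(\bg,1)=(0,0,0,\bg^\intercal,H_{\bg})$, with Lipschitz inverse. Let $\epsilon_0$ be the radius of the ball and $C$ the Lipschitz constant. Given $(\tau,\phi)$ as in the theorem, set
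\[
(g,u)=T^{-1}(0,0,0,\tau,\phi).
\]
This pair has the required boundary data, estimate and smooth dependence. With $V=\beta g+du$ and $Z=\Pi(g-\bg)$, it satisfies
\[
S(g,u)=\cD V+\rho\beta^*Z,\qquad\Delta_gu=0,\qquad V|_\Sigma=0.
\]
Lemma~\ref{le:bianchi}(1) and Lemma~\ref{le:gauge} give $V=0$ and $Z=0$. So $(g,u)$ is static vacuum and satisfies both gauges. Conversely, $T$ sends any static vacuum pair in $\cU$ with data $(\tau,\phi)$ that satisfies both gauges to $(0,0,0,\tau,\phi)$. Such a pair therefore equals $(g,u)$.
\end{proof}

\subsection{Uniqueness up to diffeomorphisms}

It remains to move a given pair into the two gauges. This is the usual slice argument, as in \cite[Lemma~4.4]{AH22}. We use push-forwards so that no derivative is lost.

\begin{proof}[Proof of Corollary~\ref{co:unique}]
Fix a smooth function $\chi$ equal to $0$ near $\overline\Omega$ and to $1$ near infinity. For $W\in\cX^3$, let $Q$ be the limit at infinity of the Jacobian matrix of $W$, which is skew, and put
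\[
\psi(x)=x+W(x)+\chi(x)(e^Q-I-Q)x.
\]
Then $\psi$ fixes $\Sigma$ and differs from a rigid motion by an element of $\cC^{3,\alpha}_{1-q}$. If $J$ is its Jacobian matrix, then $J-e^Q\in\cC^{2,\alpha}_{-q}$ depends smoothly on $W$. For small $W$, the extension of $\psi-\mathrm{Id}$ by zero to $\R^n$ has small Lipschitz constant, so $\psi$ is a diffeomorphism of $M$.

For $(g,u)\in\cM$, let $(\tilde g,\tilde u)=\psi_*(g,u)$ and define
\[
\Phi(W,g,u)=\big((\beta\tilde g+d\tilde u)\circ\psi,\ \Pi(\tilde g-\bg)\big)\in\cC^{1,\alpha}_{-q-1}\times\cX_0,
\]
where composition acts on Cartesian components. We have $\tilde u\circ\psi=u$ and $\tilde g\circ\psi=(J^{-1})^tgJ^{-1}$. Since $e^Q$ is orthogonal, $\tilde g\circ\psi-\bg$ lies in $\cC^{2,\alpha}_{-q}$ and depends smoothly on $(W,g)$. By the chain rule, the first component of $\Phi$ is smooth. In the integrals defining $\Pi(\tilde g-\bg)$, substitute $y=\psi(x)$. Apart from $\tilde g\circ\psi$, the only compositions that occur are with the fixed smooth tensors $\rho L_X\bg$ for $X\in\cX_0$, whose $j$-th derivatives are $O(|x|^{-n-1-j})$. Differentiation under the integral sign shows that the second component is $\cC^1$.

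At $(0,\bg,1)$, the map $\Phi$ vanishes and its derivative in $W$ is $W\mapsto(\Delta W,-\Pi(L_W\bg))$, an isomorphism by Lemma~\ref{le:X}. The implicit function theorem gives $W$ with $\Phi(W,g,u)=0$, and $W\to0$ as $(g,u)\to(\bg,1)$. Composition with $\psi^{-1}$ is uniformly bounded on $\cC^{2,\alpha}_{-q}$ for small $W$. So for $(g,u)$ near $(\bg,1)$, the pair $(\tilde g,\tilde u)$ lies in $\cU$ and satisfies both gauges. It has the same boundary data as $(g,u)$, and it is static vacuum if $(g,u)$ is. The uniqueness in Theorem~\ref{th:main} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH22} Z.~An and L.-H.~Huang, \emph{Existence of static vacuum extensions with prescribed Bartnik boundary data}, Camb. J. Math. \textbf{10} (2022), 1--68, arXiv:2103.15887.

\bibitem{AH22b} Z.~An and L.-H.~Huang, \emph{New asymptotically flat static vacuum metrics with near Euclidean boundary data}, J. Math. Phys. \textbf{63} (2022), arXiv:2206.00082.

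\bibitem{AH24} Z.~An and L.-H.~Huang, \emph{Static vacuum extensions with prescribed Bartnik boundary data near a general static vacuum metric}, Ann. PDE \textbf{10} (2024), arXiv:2206.00079.

\bibitem{AH26} Z.~An and L.-H.~Huang, \emph{Strict stability of the ADM mass and static vacuum extensions}, preprint (2026), arXiv:2609.28101.

\bibitem{Anderson15} M.~T. Anderson, \emph{Local existence and uniqueness for exterior static vacuum Einstein metrics}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3091--3096.

\bibitem{Anderson23} M.~T. Anderson, \emph{The Bartnik quasi-local mass conjectures}, arXiv:2308.01202.

\bibitem{AK13} M.~T. Anderson and M.~A. Khuri, \emph{On the Bartnik extension problem for the static vacuum Einstein equations}, Classical Quantum Gravity \textbf{30} (2013), 125005.

\bibitem{Bartnik86} R.~Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

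\bibitem{Bartnik02} R.~Bartnik, \emph{Mass and 3-metrics of non-negative scalar curvature}, Proceedings of the International Congress of Mathematicians, Vol.~II (Beijing, 2002), 231--240.

\bibitem{BD68} D.~R. Brill and S.~Deser, \emph{Variational methods and positive energy in general relativity}, Ann. Physics \textbf{50} (1968), 548--570.

\bibitem{CBM76} Y.~Choquet-Bruhat and J.~E. Marsden, \emph{Solution of the local mass problem in general relativity}, Comm. Math. Phys. \textbf{51} (1976), 283--296.

\bibitem{DeTurck} D.~M. DeTurck, \emph{Existence of metrics with prescribed Ricci curvature: local theory}, Invent. Math. \textbf{65} (1981), 179--207.

\bibitem{LM85} R.~B. Lockhart and R.~C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 409--447.

\bibitem{Miao03} P.~Miao, \emph{On existence of static metric extensions in general relativity}, Comm. Math. Phys. \textbf{241} (2003), 27--46.

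\bibitem{Taylor} M.~E. Taylor, \emph{Partial differential equations II, III}, 2nd ed., Applied Mathematical Sciences, vols.~116 and 117, Springer, New York, 2011.

\bibitem{Wiygul} D.~Wiygul, \emph{Second-order mass estimates for static vacuum metrics with small Bartnik data}, arXiv:2110.12771.

\end{thebibliography}

\end{document}
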